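\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
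\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\DDD}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cas}{\mathsf{c}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Prk}{\mathrm{Pr}^k}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\llbracket\varepsilon\rrbracket}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title[Admissible affine VOAs in higher genus]{The Exact Genus Range for Vector Bundles of Coinvariants of Admissible Affine Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
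Let $L_k(\g)$ be a simple affine vertex operator algebra at a non-integral admissible level. The sheaves of coinvariants of its ordinary modules are known to be vector bundles on $\Mb_{g,n}$ for $g\leq 1$. We prove that this range is exact for every simple Lie algebra and every such level. In each genus $g\geq 2$ the sheaf is not even coherent, provided that the same modules have nonzero coinvariants in some lower genus. For $g\geq 3$ coherence already fails over the moduli space of smooth curves. The nonvanishing condition holds for vacuum insertions in all types, and for every nonzero sheaf in type $A$. The proof combines a semicontinuity theorem, a Koecher principle for coinvariants, and a degree computation involving an admissible weight of negative conformal dimension. For $\fsl_2$ we also prove local freeness over all smooth curves of genus two and over Petri general curves of any genus.
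\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A vertex operator algebra (VOA) $V$ and a tuple of modules $M^\bullet=(M^1,\dots,M^n)$ determine a quasi-coherent sheaf of coinvariants $\VV_{g,n}(V,M^\bullet)$ on the moduli stack $\Mb_{g,n}$ of stable pointed curves. Its fibers are dual to spaces of conformal blocks. If $V$ is rational and $C_2$-cofinite, this sheaf is a vector bundle in every genus~\cite{TUY,DGT2}. The basic example is the simple affine VOA $L_k(\g)$ with $k\in\Z_{\geq0}$.

At a non-integral admissible level, $L_k(\g)$ has neither property. Alekseev and Liu proved that the sheaves attached to the category $\cO_{k,\Ord}$ of its ordinary modules are nevertheless vector bundles in genus zero~\cite[Theorem A]{AL1} and in genus one~\cite[Theorem A]{AL2}. Related finiteness results in genus one appear in~\cite{AvEL,SYZ}. In the other direction, Alekseev and Liu found that coherence fails for $L_{-1/2}(\fsl_2)$ on $\Mb_{2,1}$~\cite[Remark 5.10]{AL2}. This leaves open for which $\g$, $k$ and $g$ the vector bundle theorem holds, and whether it can be saved by restricting to smooth curves. Our main theorem shows that no Lie algebra and no non-integral level escapes the failure.

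\begin{thmalph}\label{thm:A}
Let $\g$ be a complex simple Lie algebra, let $k\notin\Z$ be an admissible level, and let $g\geq2$ and $n\geq1$. Let $M^1,\dots,M^n\in\cO_{k,\Ord}$, and assume that their coinvariants are nonzero on some stable curve of genus less than $g$. This assumption holds if $M^i=L_k(\g)$ for all $i$.
\begin{enumerate}
\item The sheaf $\VV_{g,n}(L_k(\g),M^\bullet)$ on $\Mb_{g,n}$ is not coherent, and its fibers do not have constant finite dimension.
\item If $g\geq3$, both assertions hold for its restriction to $\M_{g,n}$.
\end{enumerate}
\end{thmalph}

\subsection{Outline of the proof}

Let $\cV$ be the quotient of the sheaf of coinvariants by its torsion. The proof is by contradiction and has three steps.

\textbf{Semicontinuity.} The strong identity elements constructed in~\cite{AL2} allow conformal blocks on a nodal curve to be sewn. Without assuming coherence, we deduce that $\cV$ has the same fibers as the sheaf of coinvariants, and that no fiber is larger than the generic one. If the fibers have constant finite dimension, then $\cV$ is a vector bundle (Section~\ref{sec:semi}).

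\textbf{Extension.} The sheaf $\cV$ has a filtration whose graded pieces are quotients of bundles built from the Hodge bundle. For $g\geq3$ this gives a uniform bound on the poles of all the filtered pieces along the boundary. Hence $\cV$ is coherent on $\Mb_{g,n}$ as soon as it is coherent on $\M_{g,n}$ (Theorem~\ref{thm:koecher}). The test curves in this step are pointed versions of those used by Cl\'ery, Faber and van der Geer to extend Teichm\"uller modular forms~\cite[Section 14]{CFG}.

\textbf{Negativity.} Suppose that $\cV$ is a vector bundle on $\Mb_{g,n}$. We restrict it to one of the $F$-curves of~\cite{GKM}, along which a non-separating node persists. The restriction is globally generated, and it splits according to the conformal dimension $a$ at that node. As in Fakhruddin's work~\cite{Fak}, we compute degrees from the residues of the Knizhnik--Zamolodchikov connection. The unknown contributions of the other non-separating nodes cancel, and the summand indexed by $a$ has slope at most $2a$ (Theorem~\ref{thm:degree}). At every non-integral admissible level some $a$ is negative, which contradicts global generation.

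\subsection{Consequences}

Together with~\cite{AL1,AL2} for $g\leq1$ and~\cite{TUY} for integral levels, Theorem~\ref{thm:A} determines the range of the vector bundle theorem.

\begin{coralph}\label{cor:B}
Let $\g$ be a complex simple Lie algebra, let $k$ be admissible, and let $n\geq1$ and $2g-2+n>0$. The sheaves $\VV_{g,n}(L_k(\g),M^\bullet)$ are vector bundles on $\Mb_{g,n}$ for all tuples $M^\bullet$ in $\cO_{k,\Ord}$ if and only if $g\leq1$ or $k\in\Z_{\geq0}$.
\end{coralph}

In type $A$ we can treat each tuple individually. We also obtain new vector bundles in higher genus, which show that the bound $g\geq3$ in Theorem~\ref{thm:A}(2) cannot be lowered.

\begin{thmalph}\label{thm:C}
Let $\g=\fsl_m$, let $k$ be admissible with denominator $q\geq2$, and let $M^i=\hat L_k(\mu_i)$, $1\leq i\leq n$, be simple ordinary modules. If $\sum\mu_i$ is not in the root lattice, then $\VV_{g,n}=\VV_{g,n}(L_k(\g),M^\bullet)$ is zero for all $g$. Otherwise the following hold.
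\begin{enumerate}
\item $\VV_{1,n}$ has a nonzero fiber, so Theorem~\ref{thm:A} applies in every genus $g\geq2$.
\item If $m=2$ or $q=2$, then $\VV_{2,n}$ is a vector bundle away from the curves having a node that separates two subcurves of genus one. In particular, it is a vector bundle on $\M_{2,n}$.
\item If $m=2$ or $q=2$, then $\VV_{3,n}$ is a vector bundle on the non-hyperelliptic locus of $\M_{3,n}$. Its fiber at every smooth hyperelliptic curve has strictly smaller dimension.
\item If $m=2$, then for every $g\geq2$ the sheaf $\VV_{g,n}$ is a vector bundle on the dense open locus of Petri general curves.
\end{enumerate}
\end{thmalph}

The cases that remain open are listed in Section~\ref{sec:discussion}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine VOAs at admissible levels}

We normalize the invariant form of $\g$ so that long roots have square length $2$. Let $h$, $h^\vee$ and $r^\vee$ be the Coxeter number, the dual Coxeter number and the lacing number. The level $k$ is admissible if
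\[
\kappa:=k+h^\vee=p/q
\]
with $p,q$ coprime positive integers, where $p\geq h^\vee$ if $(q,r^\vee)=1$ and $p\geq h$ otherwise. We have $q=1$ exactly when $k\in\Z_{\geq0}$. \emph{From now on $q\geq2$.} We write $V=L_k(\g)=V^k(\g)/I_k$, where $I_k$ is the maximal ideal of the universal affine VOA, and $X(m)=X\ot t^m\in\hat\g$.

For a root $\alpha$, set $r_\alpha=2/(\alpha,\alpha)$. For a weight $\la$ of $\g$ and a real root $\alpha+m\delta$ of $\hat\g$, we have
\begin{equation}\label{eq:pairing}
\langle\la+k\Lambda_0+\hat\rho,(\alpha+m\delta)^\vee\rangle=r_\alpha\big((\la+\rho,\alpha)+m\kappa\big).
\end{equation}
Let $\hat\Delta(\la)$ be the set of real roots for which this number is an integer. The finite set $\Prk$ consists of the weights $\la$ such that~\eqref{eq:pairing} is not in $\Z_{\leq0}$ for any positive real root, and $\hat\Delta(\la)$ is conjugate to $\hat\Delta(0)$ under the extended affine Weyl group $W\ltimes\check P$. Here $\check P$ is the coweight lattice. The objects of $\cO_{k,\Ord}$ are the finite direct sums of simple modules $\hat L_k(\la)$ with $\la\in\Prk$ dominant integral~\cite{A16}. We grade such a module so that its degree-zero part is the sum of the corresponding $\g$-modules $L(\la)$.

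Let $\{J^b\}$ be an orthonormal basis of $\g$, and set $\cas=\frac1{2\kappa}\sum_bJ^bJ^b\in U(\g)$. This element acts on $L(\la)$ by the conformal dimension
\[
a_\la=\frac{|\la+\rho|^2-|\rho|^2}{2\kappa}.
\]
Since $\kappa>0$, its eigenvalues on finite-dimensional $\g$-modules are non-negative.

Let $\A$ be the Zhu algebra of $V$, and let $\Phi^{\mathsf L}$ and $\Phi^{\mathsf R}$ be the left and right generalized Verma module functors. The mode transition algebra~\cite{DGK} is the $\hat\g$-bimodule
\[
\fA=\Phi^{\mathsf L}(\A)\ot_\A\Phi^{\mathsf R}(\A)=\bigoplus_{d,e\geq0}\fA_{d,-e},\qquad \fA_{0,0}=\A.
\]
Its product comes from a map of $\A$-bimodules $\star:\Phi^{\mathsf R}(\A)\ot\Phi^{\mathsf L}(\A)\to\A$ satisfying $1\star1=1$ and $(yX(m))\star x=y\star(X(m)x)$. We use the following three results.

\begin{theorem}\label{thm:inputs}\leavevmode
\begin{enumerate}
\item \cite[Theorem 3.4]{AvE} The algebra $\A$ is a quotient of $U(\g)$, and it is the product of the distinct algebras $\A_\la=U(\g)/\operatorname{Ann}L(\la)$ with $\la\in\Prk$.
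\item \cite[Theorem B]{AL2}, \cite[Lemma 5.1.5]{DGK} There are elements $\I_d\in\fA_{d,-d}$, with $\I_0=1$ and $\I_d=0$ for $d<0$, such that $X(m)\I_d=\I_{d-m}X(m)$ for all $X\in\g$ and $d,m\in\Z$.
\item \cite[Theorems 5.3.1 and 5.7.1]{A15} The associated variety $X_V\subset\g^*\cong\g$, which is the zero set of the kernel of $\Sym\g\to V/C_2(V)$, lies in the nilpotent cone. For $\g=\fsl_m$ it is $\{x:x^q=0\}$.
\end{enumerate}
\end{theorem}

The weight in the next lemma is familiar from the asymptotics of admissible characters; see~\cite{AvEM}.

\begin{lemma}\label{lm:negative}
There is $\la\in\Prk$ with $a_\la<0$.
\end{lemma}
\begin{proof}
Let $\sigma=\rho$ if $(q,r^\vee)=1$, and $\sigma=\rho^\vee$ otherwise. In both cases, $r_\alpha(\sigma,\alpha)\in\Z$ and $0<(\sigma,\alpha)<p$ for all positive roots $\alpha$. Choose an integer $u$ with $up\equiv1\pmod q$ and $\beta:=u\sigma\in\check P$. In the first case this is achieved by taking $u$ divisible by $r^\vee$.

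For $\la=\sigma/q-\rho$, the number~\eqref{eq:pairing} is $r_\alpha((\sigma,\alpha)+mp)/q$, which is positive on positive real roots. Multiplying its numerator by $u$, we see that it is an integer if and only if $q$ divides $r_\alpha((\beta,\alpha)+m)$. Since $\hat\Delta(0)=\{\alpha+m\delta:q\mid r_\alpha m\}$, the set $\hat\Delta(\la)$ is a translate of $\hat\Delta(0)$ by a coweight. Thus $\la\in\Prk$.

It remains to check that $|\sigma|<q|\rho|$. This is clear if $\sigma=\rho$. Otherwise $q\geq r^\vee>1$. In terms of the fundamental weights, $\rho=\sum\omega_i$ and $\rho^\vee=\sum r_{\alpha_i}\omega_i$. All $(\omega_i,\omega_j)$ are positive and some $r_{\alpha_i}$ equals $1$, so $|\rho^\vee|<r^\vee|\rho|$.
\end{proof}

\subsection{Coinvariants of current algebras}

All modules below have countable dimension.

\begin{setting}\label{setting}
Let $\CCC\to\Spec R$ be a family of projective nodal curves, possibly disconnected. Let $P_1,\dots,P_n,Q_1,\dots,Q_m$ be disjoint sections in the smooth locus, with formal coordinates. Assume that each irreducible component of each fiber meets $P_\bullet$, so that $\CCC\setminus P_\bullet$ is affine. Let $N$ be a $\hat\g^{\oplus n}$-module which is a quotient of a tensor product of $n$ admissible (that is, $\Z_{\geq0}$-graded) $V$-modules. Let $E$ be a $\g^{\oplus m}$-module.
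\end{setting}

The Lie algebra $\g[\CCC\setminus P_\bullet]=\g\ot\cO(\CCC\setminus P_\bullet)$ acts on $N\ot E\ot R$, by Laurent expansion at the $P_i$ and by evaluation at the $Q_j$. We denote the coinvariants by $H(\CCC,N;E)$, or by $H(\CCC,N)$ if $m=0$. Their formation commutes with base change. We regard $U(\g)$ as a $\g\oplus\g$-module via $(X,Y)u=Xu-uY$.

\begin{lemma}\label{lm:gluing}
If $\CCC$ is obtained from $\widetilde\CCC$ by gluing two sections $Q_\pm$, then $w\mapsto w\ot1$ induces an isomorphism $H(\CCC,N;E)\cong H(\widetilde\CCC,N;E\ot U(\g))$, with $U(\g)$ placed at $Q_\pm$.
\end{lemma}
\begin{proof}
Evaluation at $Q_\pm$ maps $\g[\widetilde\CCC\setminus P_\bullet]$ onto $(\g\oplus\g)\ot R$, and $\g[\CCC\setminus P_\bullet]$ is the preimage of the diagonal. Hence $U(\g)\ot R$ is induced from the trivial $\g[\CCC\setminus P_\bullet]$-module. Now apply Frobenius reciprocity.
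\end{proof}

Let $\Ind(E)$ be the level $k$ module over $\hat\g^{\oplus m}$ induced from $E$, with $t\g[t]$ acting on $E$ by zero. Let $\Phi(E)$ be its largest quotient on which the fields of $I_k$ vanish at each of the $m$ points. Then $\Phi(\C)=V^{\ot m}$. For $m=1$ and $E=U(\g)$ we obtain $\Phi^{\mathsf L}(\A)$, since both modules represent the functor of $t\g[t]$-invariants on $V$-modules. For the bimodule $U(\g)=U(\g)\ot_{U(\g)}U(\g)$ it follows that
\[
\Phi(U(\g))=\fA,
\]
where $X(m)$ acts at the second point by right multiplication by $-X(-m)$.

We recall the comparison with VOA conformal blocks~\cite[Theorem 9.3.3 and Section 10.1]{FBZ}. On a smooth curve, let $\varphi$ be a functional on a tensor product of $V^k(\g)$-modules that is invariant under the current algebra. Then $\varphi$ is a conformal block for $V^k(\g)$. This means that, for each vector $w$, the series $\varphi(Y(\,\cdot\,,t_i)^{(i)}w)$ at the marked points are the expansions of a single regular section of the dual vertex algebra bundle on the punctured curve. With the coordinates fixed, the argument uses only that the modules are smooth.

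\begin{lemma}\label{lm:propagation}
If $R=\C$ and the curve $C$ is smooth, then the natural map $H(C,N;E)\to H(C,N\ot\Phi(E))$ is an isomorphism.
\end{lemma}
\begin{proof}
As $C\setminus P_\bullet$ is affine, functions on $C\setminus(P_\bullet\cup Q_\bullet)$ can have arbitrary polar parts at $Q_\bullet$. Hence $N\ot\Ind(E)$ is induced from the $\g[C\setminus P_\bullet]$-module $N\ot E$, and the two have the same coinvariants, as in~\cite[Proposition 2.3]{Bea}.

Let $\varphi$ be an invariant functional on $N\ot\Ind(E)$. This module is a quotient of a tensor product of $V^k(\g)$-modules, so the comparison above applies. Restrict the section attached to a vector $w$ to the subbundle defined by $I_k$. The restriction has zero expansion at each $P_i$, so it vanishes on every component of $C$. Its expansions at the $Q_j$ therefore vanish, which says that $\varphi$ factors through $N\ot\Phi(E)$.
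\end{proof}

The case $E=\C$ is propagation of vacua. For a curve $C$ with $e$ nodes and normalization $\widetilde C$, the two lemmas give
\begin{equation}\label{eq:factorization}
H(C,N)\cong H(\widetilde C,N\ot\fA^{\ot e}),\qquad w\mapsto w\ot1^{\ot e},
\end{equation}
which is the current algebra form of~\cite[Lemma 4.4.4]{DGK}.

Suppose that $N$ is generated by its degree-zero part $N(0)$. Let $F_dN$ be spanned by the vectors obtained from $N(0)$ by applying at most $d$ modes $X(m)$, and give the coinvariants the induced filtration.

\begin{lemma}\label{lm:pbw}
There are natural surjections
\[
\Sym^d_R\big(\g\ot H^1(\CCC,\cO)\big)\ot N(0)\ot E\twoheadrightarrow\gr_dH(\CCC,N;E).
\]
In particular, in genus zero $N(0)\ot E$ generates $H(\CCC,N;E)$.
\end{lemma}
\begin{proof}
The modes $X(m)$ with $m\geq0$ preserve each $F_dN$. Thus $\gr N\ot R$ is generated by $N(0)$ over the symmetric algebra of $\g\ot\bigoplus_iR(\!(t_i)\!)/R\llbracket t_i\rrbracket$. An element of $\g[\CCC\setminus P_\bullet]$ acts on $\gr N\ot E\ot R$, with degree one, as multiplication by its polar part. The quotient of $\bigoplus_iR(\!(t_i)\!)/R\llbracket t_i\rrbracket$ by the polar parts of functions on $\CCC\setminus P_\bullet$ is $H^1(\CCC,\cO)$.
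\end{proof}

\subsection{Sheaves of coinvariants}\label{subsec:sheaves}

Fix $M^1,\dots,M^n\in\cO_{k,\Ord}$. We also write $M^\bullet$ for their tensor product, and we set $\VV=\VV_{g,n}(V,M^\bullet)$.

A \textbf{chart} is a connected affine scheme $U$, \'etale over some $\Mb_{g,n+l}$, together with formal coordinates along the sections of its family $\CCC$. We require that every component of every fiber contain a marked point, and that the fibers remain stable when the last $l$ points are forgotten. The charts form a smooth cover of $\Mb_{g,n}$. On a chart we put
\[
N=M^\bullet\ot V^{\ot l},\qquad \cH=H(\CCC,N),
\]
and we denote the fiber of $\cH$ at a closed point $x$ by $H_x$.

By construction~\cite{DGT1,DGT2}, the pullback $\VV_U$ is the quotient of $N\ot\cO_U$ by the chiral Lie algebra. These quotients are glued by changes of coordinates and by the maps $w\mapsto w\ot\vac$. As in~\cite{DG}, changes of coordinates are normalized to act trivially on $N(0)$. The chiral Lie algebra contains the currents, so there is a surjection
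\begin{equation}\label{eq:HtoV}
\cH\twoheadrightarrow\VV_U.
\end{equation}
By the comparison recalled above, it is bijective on the fibers at smooth curves. Over the locus of smooth curves, the Sugawara construction locally provides a connection on $\cH$; see~\cite{TUY} and~\cite[Chapter 17]{FBZ}. We will not need its curvature.

Our sheaves are not assumed coherent, so we replace generic freeness by the following lemma. As usual, \emph{very general} means outside a countable union of proper closed subsets.

\begin{lemma}\label{lm:general}
Let $\cF$ be a countably generated quasi-coherent sheaf on an integral affine complex variety. The span of finitely many sections $s_j$ has the same dimension at a very general closed point as at the generic point. In particular, a section is torsion if and only if it vanishes at very general closed points.
\end{lemma}
\begin{proof}
Write $\cF$ as an increasing union of coherent subsheaves $\cF_i$ containing the $s_j$. At a very general point, all the $\cF_i$ and $\cF_i/\sum_j\cO s_j$ are free. The claim holds there for each $\cF_i$, and taking fibers commutes with direct limits.
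\end{proof}

We define
\[
\cV=\VV/\text{torsion},
\]
and we let $r\in\Z_{\geq0}\cup\{\infty\}$ be its generic rank. By Lemma~\ref{lm:general}, the kernel of~\eqref{eq:HtoV} is torsion, so $\cV_U=\cH/\text{torsion}$. The same lemma shows that $\dim H_x=r$ for very general $x$.

\section{Smoothing and semicontinuity}\label{sec:semi}

In this section we work on a chart $U$. An \textbf{arc} at a closed point $x$ is a morphism $\gamma:\Spec\C\ee\to U$ that sends the closed point to $x$. The second part of the next lemma is the smoothing construction of~\cite{DGK}, applied to all nodes at once.

\begin{lemma}\label{lm:arcs}
Call an arc $\gamma$ at $x$ \textbf{good} if there is a $\C\ee$-linear map $\alpha:\gamma^*\cH\to H_x\ee$ that reduces to the identity modulo $\ep$.
\begin{enumerate}
\item If the curve at $x$ is smooth, then every arc at $x$ is good.
\item If it is singular, then there is a good arc at $x$ whose generic fiber is a smooth curve.
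\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\nabla$ be the covariant derivative along $d/d\ep$ on $\gamma^*\cH$. Set $\alpha(s)=\sum_{j\geq0}\frac{\ep^j}{j!}(\nabla^js\bmod\ep)$. This map is $\C\ee$-linear by the Leibniz rule.

(2) Let $C$ be the curve at $x$, with $e$ nodes. Choose formal coordinates $s_\pm$ at the branches $Q_\pm$ of each node. Sewing by $s_+s_-=\ep$ at all nodes gives a family $\CCC'$ over $\C\ee$ with smooth generic fiber and with constant marked points and coordinates~\cite{TUY,Loo}. It defines an arc $\gamma$ at $x$. The coordinates pulled back from $U$ agree with the constant ones modulo $\ep$, so a change of coordinates identifies $\gamma^*\cH$ with $H(\CCC',N)$, compatibly with the central fibers.

A function $f$ on $\CCC'\setminus P_\bullet$ is a series $\sum_jf_j\ep^j$, where each $f_j$ is a rational function on $\widetilde C$ with poles only at the marked points and the branches. At each node, $f=\sum_{u,v\geq0}c_{uv}s_+^us_-^v$. Its expansions at $Q_+$ and $Q_-$ are therefore
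\[
\sum c_{uv}\,\ep^vs_+^{u-v}\qquad\text{and}\qquad\sum c_{uv}\,\ep^us_-^{v-u}.
\]
Let $\I=\sum_d\I_d\ep^d$. By Theorem~\ref{thm:inputs}(2), the action of $X\ot f$ at the two branches sends $\I$ to
\[
\sum c_{uv}\big(\ep^vX(u-v)\I-\ep^u\I X(u-v)\big)=0.
\]
It follows that $((X\ot f)w)\ot\I^{\ot e}=\sum_j\ep^j(X\ot f_j)(w\ot\I^{\ot e})$ for $w\in N$. Thus $w\mapsto w\ot\I^{\ot e}$ induces a map $H(\CCC',N)\to H(\widetilde C,N\ot\fA^{\ot e})\ee$. By~\eqref{eq:factorization}, this is the required $\alpha$.
\end{proof}

\begin{proposition}[Semicontinuity]\label{prop:semi}
Sections of $\cH$ that are linearly independent at a closed point $x$ are linearly independent at the generic point. Consequently
\[
H_x=\VV|_x=\cV|_x\qquad\text{and}\qquad\dim H_x\leq r.
\]
Moreover, $\cV$ is a vector bundle on every open substack on which it is coherent.
\end{proposition}
\begin{proof}
Let $s_1,\dots,s_m$ be independent in $H_x$. For a good arc at $x$, the $\alpha(s_j)$ are independent over $\C\ee$.

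Suppose first that the curve at $x$ is smooth. If $\sum f_js_j=0$ in $\cH$, then the $f_j$ vanish along every arc at $x$, so they are zero. If the curve is singular, take the arc of Lemma~\ref{lm:arcs}(2), and let $y\in U$ be the image of its generic point. The $s_j$ are independent at $y$. By Lemma~\ref{lm:general} they are independent at a very general closed point of $\overline{\{y\}}$. That point is a smooth curve, so the first case applies.

For $m=1$ this says that torsion sections vanish in every $H_x$. Hence the surjections $H_x\to\VV|_x\to\cV|_x$ are bijective. Where $\cV$ is coherent, its fibers also have dimension at least $r$, so their dimension is constant and $\cV$ is locally free.
\end{proof}

\begin{lemma}\label{lm:hull}
A torsion-free quasi-coherent sheaf on a smooth variety is coherent if it is coherent off a divisor and has finitely generated stalks at the generic points of that divisor.
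\end{lemma}
\begin{proof}
It agrees in codimension one with a coherent subsheaf $\cE$, so it is contained in the double dual $\cE^{\vee\vee}$.
\end{proof}

\begin{proposition}\label{prop:constant}\leavevmode
\begin{enumerate}
\item If the curve at $x$ is smooth and $\dim H_x=r<\infty$, then the stalk of $\cV_U$ at $x$ is free of rank $r$.
\item Let $\mathcal X$ be $\M_{g,n}$ or $\Mb_{g,n}$. If the fibers of $\VV$ at the closed points of $\mathcal X$ have constant finite dimension, then $\cV$ is a vector bundle on $\mathcal X$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (2) the constant must be $r$, so $r<\infty$ in both parts. Fix a basis of $N$. For every subset $w_1,\dots,w_r$ of it that is a basis of the generic fiber, and for every basis vector $w$, fix a relation
\begin{equation}\label{eq:relation}
fw=\sum\nolimits_jf_jw_j\quad\text{in }\cH,\qquad f,f_j\in\cO(U),\ f\neq0.
\end{equation}
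This is a countable set of relations. If $\dim H_x=r$, then by Proposition~\ref{prop:semi} one of these subsets is a basis of $H_x$. For that subset and a good arc $\gamma$ at $x$, the $\alpha(w_j)$ form a basis of $H_x\ee$. Therefore
\begin{equation}\label{eq:divides}
\gamma^*f\ \text{ divides each }\ \gamma^*f_j.
\end{equation}

(1) Here~\eqref{eq:divides} holds for all arcs at $x$. Since $\cO_{U,x}$ is normal, the valuative criterion for integral dependence gives $f_j/f\in\cO_{U,x}$. So the $w_j$ form a basis of the stalk.

(2) Let $x$ be a smooth curve, and let $\cE=\bigoplus_j\cO w_j\subset\cV_U$ with the $w_j$ as in (1). The connection preserves torsion, so it descends to $\cV_U$. By (1), it preserves $\cE$ on a neighborhood of $x$. At each closed point of this neighborhood, the stalk of $\cV_U/\cE$ is a torsion module with a connection, and it is finitely generated by (1). Its annihilator is a nonzero ideal stable under all derivations, hence the unit ideal. Thus $\cV_U=\cE$ near $x$.

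Now suppose that $\mathcal X=\Mb_{g,n}$, and let $D$ be a component of the boundary of $U$. Choose $x\in D$ very general. Then each nonzero function occurring in~\eqref{eq:relation} is, near $x$, a unit times a power of a local equation of $D$. Along the arc of Lemma~\ref{lm:arcs}(2), this equation is nonzero and has positive order. So~\eqref{eq:divides} shows that no $f_j/f$ has a pole along $D$. Hence the $w_j$ generate the stalk of $\cV_U$ at the generic point of $D$. We conclude by Lemma~\ref{lm:hull} and Proposition~\ref{prop:semi}.
\end{proof}

\section{Extension across the boundary}\label{sec:koecher}

Let $\EE$ be the Hodge bundle on $\Mb_{g,n}$, so that $\EE^\vee$ has fibers $H^1(C,\cO)$. The surjections of Lemma~\ref{lm:pbw} are compatible with changes of coordinates and with adding a vacuum point. In particular, adding a vacuum point is surjective on each graded piece, and hence on each $F_d$. The filtrations on the charts therefore glue to an exhaustive filtration $0=\cF_{-1}\subset\cF_0\subset\cF_1\subset\cdots$ of $\cV$ by coherent subsheaves, with surjections
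\begin{equation}\label{eq:hodge}
\mathcal G_d:=\Sym^d(\g\ot\EE^\vee)\ot M^\bullet(0)\twoheadrightarrow\cF_d/\cF_{d-1}.
\end{equation}

\begin{lemma}\label{lm:test}
Let $g\geq3$. The boundary divisors of $\Mb_{g,n}$ can be totally ordered so that the following holds. For each of them, $D$, there are a smooth projective curve $T_D$ over an algebraically closed extension of $\C$ and a morphism $T_D\to D$ such that:
\begin{enumerate}
\item the generic point of $T_D$ maps to the generic point of $D$;
\item the pullback of $\EE$ to $T_D$ is an iterated extension of trivial line bundles;
\item $D\cdot T_D<0$, and $D'\cdot T_D=0$ for all $D'>D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta_{i,J}$ be the divisor of curves with a node that cuts off a subcurve of genus $i$ carrying the marked points indexed by $J$. Since $g\geq3$, each such divisor can be written with $i\geq2$. Among these expressions choose one with $|J|$ minimal. Order the divisors by increasing $|J|$, breaking ties arbitrarily, and put $\Delta_{\mathrm{irr}}$ last.

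For $D=\Delta_{i,J}$, take a geometric generic point of $\M_{i,J}\times\M_{g-i,J^c\cup\{*\}}$. Let $T_D$ be the curve of genus $i$, and attach the other curve at a variable point of $T_D$. The Hodge bundle of this family is trivial. The normal bundle of $D$ is the tensor product of the tangent lines at the two branches, so $D\cdot T_D=-(2i-2+|J|)<0$. The only other boundary divisors that the family meets are the $\Delta_{i,J\setminus\{j\}}$, and they precede $D$.

For $D=\Delta_{\mathrm{irr}}$, take a geometric generic point $(T_D,P_\bullet,Q)$ of $\M_{g-1,n+1}$, and glue $Q$ to a variable point of $T_D$. The residue at $Q$ exhibits $\EE$ as an extension of a trivial line bundle by a trivial bundle. After blowing up the points of $T_D\times T_D$ where the diagonal meets the $n+1$ constant sections, the two glued sections have self-intersections $-1$ and $4-2g-(n+1)$. There are $n$ further non-separating nodes, each contributing $1$. Hence $D\cdot T_D=2-2g<0$.
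\end{proof}

\begin{theorem}[Koecher principle]\label{thm:koecher}
Let $g\geq3$. If $\cV$ is coherent on $\M_{g,n}$, then it is a vector bundle on $\Mb_{g,n}$.
\end{theorem}
\begin{proof}
Choose $d_0$ such that $\cF_{d_0}=\cV$ on $\M_{g,n}$, and let $\cL=\cF_{d_0}^{\vee\vee}$. Since $\cV$ is torsion-free, each $\cF_d$ is contained in $\cL(\sum e_DD)$ for some integers $e_D$. We show that these integers can be chosen independently of $d$.

Let $\cL_D$ be the pullback of $\cL$ to $T_D$, modulo torsion. There is an integer $b_D$ such that $H^0(T_D,\cL_D\ot\mathcal N)=0$ for every line bundle $\mathcal N$ of degree less than $b_D$. As $D\cdot T_D<0$, we can choose integers $m_D$ recursively so that
\[
\sum\nolimits_{D'\leq D}m_{D'}(D'\cdot T_D)<b_D\qquad\text{for all }D.
\]
We prove by induction on $d$ that $\cF_d\subset\cL(\sum m_DD)$. The case $d=-1$ is trivial.

Assume the claim for $d-1$. Let $e_D\geq m_D$ be the smallest integers with $\cF_d\subset\cL(\sum e_DD)$. They exist because $\cL$ is reflexive, so that such an inclusion can be tested at the generic points of the divisors. Suppose that $e_D>m_D$ for some $D$, and take the first such $D$. The restriction map $\cF_d\to\cL(\sum e_{D'}D')|_D$ kills $\cF_{d-1}$. By the minimality of $e_D$, it is nonzero at the generic point of $D$. Using~\eqref{eq:hodge} and Lemma~\ref{lm:test}(1), we obtain a nonzero map
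\[
\mathcal G_d|_{T_D}\longrightarrow\cL_D\ot\mathcal N,\qquad\deg\mathcal N=\sum\nolimits_{D'\leq D}e_{D'}(D'\cdot T_D)<b_D.
\]
The source is an iterated extension of trivial line bundles, and the target has no nonzero sections. This is a contradiction, and the claim follows.

Thus $\cV$ is a subsheaf of a coherent sheaf. It is coherent, and hence a vector bundle by Proposition~\ref{prop:semi}.
\end{proof}

\section{Coinvariants in genus at least two}\label{sec:main}

\subsection{Conformal dimensions at a node}

Let $Q$ be a node of a curve, or a node that persists in a family. By Lemma~\ref{lm:gluing}, the coinvariants can be computed with $U(\g)$ placed at the two branches of $Q$. Multiplication by $\cas$ on this factor defines an endomorphism $\cas_Q$ of the coinvariants. It does not depend on the order of the branches. It is compatible with base change, with changes of coordinates, and with adding vacuum points.

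On a single curve, the operators $\cas_Q$ for the various nodes commute. By~\eqref{eq:factorization} and Theorem~\ref{thm:inputs}(1), they are diagonalizable, with eigenvalues among the $a_\la$ for $\la\in\Prk$. The next lemma uses the traces on $\A$ that give the genus-one rank in~\cite[Section 5.3]{AL2}.

\begin{lemma}\label{lm:occurs}\leavevmode
\begin{enumerate}
\item Let $Z$ be the irreducible curve of genus one with one node $Q$. For $n\geq1$ and $\la\in\Prk$, the number $a_\la$ is an eigenvalue of $\cas_Q$ on $H(Z,V^{\ot n})$.
\item Suppose that $M^\bullet$ has nonzero coinvariants on a stable curve of genus less than $g$. Then there are a point $x\in\Mb_{g,n}$ and a non-separating node $Q$ of its curve such that every $a_\la$, $\la\in\Prk$, is an eigenvalue of $\cas_Q$ on $H_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By~\eqref{eq:factorization} and Lemma~\ref{lm:propagation}, we have $H(Z,V^{\ot n})\cong H(\PP^1,\fA)$, with $\fA$ placed at $0$ and $\infty$. This is the quotient of $\fA$ by the span of the elements $X(m)\mathfrak a-\mathfrak aX(m)$.

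The adjoint action of $\g$ on $\A_\la$ is locally finite, and its invariants are the scalars. Projection onto the invariants defines $\tau:\A\to\A_\la\to\C$ with $\tau(1)=1$. It kills $[\g,\A]$, so it is a trace. The formula $x\ot y\mapsto\tau(y\star x)$ therefore defines a nonzero functional on $H(\PP^1,\fA)$. Composing it with $\cas_Q$ multiplies it by $a_\la$.

(2) Let $C'$ be a stable curve with $H(C',N)\neq0$. Attach $Z$, with one vacuum point, at a smooth unmarked point of $C'$, and call the result $C$. Apply Lemma~\ref{lm:gluing} at the point of attachment, followed by the augmentation $U(\g)\to\C$. This gives a surjection
\[
H(C,N\ot V)\twoheadrightarrow H(C',N)\ot H(Z,V)
\]
that commutes with $\cas_Q$. Use (1), and repeat the construction until the genus is $g$.
\end{proof}

\subsection{A degree computation}

\begin{theorem}\label{thm:degree}
Let $g\geq2$, and assume that $\cV$ is a vector bundle on $\Mb_{g,n}$. If $Q$ is a non-separating node of the curve at a point $x$, then every eigenvalue $a$ of $\cas_Q$ on $H_x$ satisfies $a\geq0$.
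\end{theorem}
\begin{proof}
\emph{Two constants.} Consider a family over a complex variety $S$ in which a node $Q$ persists. By Proposition~\ref{prop:semi}, the bundle $\cV_S$ is locally the quotient of $H(\CCC,N)$ by the sections that vanish at all closed points. Hence $\cas_Q$ acts on $\cV_S$. If several nodes persist, the joint eigenspaces of their operators form direct summands of $\cV_S$.

Apply this to the gluing maps from the connected stacks $\Mb_{g-1,n+2}$ and $\Mb_{g-2,n+4}$. We obtain two numbers that do not depend on the curve or on the chosen nodes:
\begin{itemize}
\item the dimension $r_a>0$ of the $a$-eigenspace of $\cas_Q$, for a non-separating node $Q$;
\item the trace $t_a$ of $\cas_{Q'}$ on this eigenspace, for a second node $Q'$ such that the normalization at both $Q$ and $Q'$ is connected.
\end{itemize}

\emph{The family.} Let $\DDD\to B=\Mb_{0,4}\cong\PP^1$ be the universal curve. Over $B^\circ=B\setminus\{0,1,\infty\}$ its sections are $(Q_1,Q_2,Q_3,Q_4)=(z,0,1,\infty)$. Fix a smooth curve $Y$ of genus $g-2$ carrying $P_1,\dots,P_n$ and two further points. Glue $Q_1$ to $Q_2$, forming a node $Q$. Glue $Q_3$ and $Q_4$ to the two further points of $Y$, forming nodes $Q'$ and $Q''$. This gives a family $\CCC$ of stable curves of genus $g$ over $B$.

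Locally on $B$, choose $l$ vacuum sections that meet all components of the fibers of $\DDD$. Apply Lemma~\ref{lm:gluing} at $Q$, $Q'$ and $Q''$, and take coinvariants on $Y$ first. We get
\[
H(\CCC,N)=H(\DDD,V^{\ot l};E),\qquad E=U(\g)\ot H\big(Y,M^\bullet;U(\g)\ot U(\g)\big).
\]
Here $E$ is a $\g^{\oplus4}$-module that does not depend on $z$, and the first two copies of $\g$ act on its first factor. The maps $e\mapsto\vac^{\ot l}\ot e$ are independent of the local choices. By Lemma~\ref{lm:pbw}, they define a surjection
\begin{equation}\label{eq:gg}
E\ot\cO_B\twoheadrightarrow\cV_B.
\end{equation}
Let $\cW\subset\cV_B$ be the $a$-eigenbundle of $\cas_Q$. It is a direct summand of rank $r_a$. So it is globally generated, and $\deg\cW\geq0$.

\emph{The connection.} Let $\cas_i$ be the action of $\cas$ on $E$ through the $i$-th copy of $\g$, and let $\cas_{ij}$ be its action through the diagonal of the $i$-th and $j$-th copies. Put
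\[
\Omega_{ij}=\frac1\kappa\sum\nolimits_b(J^b)^{(i)}(J^b)^{(j)}=\cas_{ij}-\cas_i-\cas_j.
\]
Under~\eqref{eq:gg}, the operators $\cas_1=\cas_2$, $\cas_3$ and $\cas_4$ induce $\cas_Q$, $\cas_{Q'}$ and $\cas_{Q''}$.

Over $B^\circ$, the sheaf $H(\DDD,\Phi(E))$ is also a quotient of $E\ot\cO$. For $z\in B^\circ$, two applications of Lemma~\ref{lm:propagation} give isomorphisms of quotients of $E$,
\[
\cV|_z=H(\DDD_z,V^{\ot l};E)\cong H(\DDD_z,V^{\ot l}\ot\Phi(E))\cong H(\DDD_z,\Phi(E)).
\]
By Lemma~\ref{lm:general}, $\cV_{B^\circ}$ is the quotient of $H(\DDD,\Phi(E))$ by its torsion. Let $y$ be the affine coordinate on the fibers, and use the coordinates $y-z$, $y$, $y-1$ and $1/y$ at the four sections. The operator $\partial_z+L(-1)^{(1)}$ normalizes the current algebra, so it defines a connection $\nabla$ on $\cV_{B^\circ}$. For $e\in E$ we have $L(-1)^{(1)}e=\frac1\kappa\sum_bJ^b(-1)^{(1)}(J^b)^{(1)}e$. The relations given by the currents $J^b\ot(y-z)^{-1}$ then yield the Knizhnik--Zamolodchikov formula
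\[
\nabla e=\Big(\frac{\Omega_{12}}{z}+\frac{\Omega_{13}}{z-1}\Big)e\,dz.
\]
By~\eqref{eq:gg}, $\nabla$ is a logarithmic connection on $\cV_B$. It preserves $\cW$, since $\cas_1$ commutes with the $\Omega_{ij}$.

\emph{The residues.} The operator $2\cas_1+\Omega_{12}+\Omega_{13}+\Omega_{14}$ maps $E$ into $\g E$, where $\g$ acts diagonally, and $\g E$ is killed by~\eqref{eq:gg}. Hence the residues of $\nabla$ at $0$, $1$ and $\infty$ are induced by
\[
\cas_{12}-2\cas_1,\qquad\cas_{13}-\cas_1-\cas_3,\qquad\cas_{14}+\cas_1-\cas_4.
\]

The diagonal of the first two copies of $\g$ acts on $U(\g)$ by the adjoint action, which is locally finite. So $\cas_{12}$ is diagonalizable on $E$ with non-negative eigenvalues. The residue of $\cW$ at $0$ therefore has trace $s-2ar_a$ for some $s\geq0$.

At $z=1$ the curve acquires a new node $\widetilde Q$, which separates $Q_1,Q_3$ from $Q_2,Q_4$ in $\DDD_1$. Apply Lemma~\ref{lm:gluing} at $\widetilde Q$. The currents that are constant on the component containing $Q_1,Q_3$ and zero on the other component give the relations
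\[
(X^{(1)}+X^{(3)})e\ot u=-e\ot Xu,\qquad X\in\g,\ e\in E,\ u\in U(\g).
\]
Using them twice, we see that $\cas_{13}$ induces $\cas_{\widetilde Q}$ on $\cV|_1$. The curve $\CCC_1$ remains connected when it is normalized at $Q$ and $\widetilde Q$, and also when it is normalized at $Q$ and $Q'$. So $\cas_{13}$ and $\cas_3$ both have trace $t_a$ on $\cW|_1$, and the residue at $1$ has trace $-ar_a$. The same argument, with $Q_3$ and $Q_4$ interchanged, shows that the residue at $\infty$ has trace $ar_a$.

The degree of a bundle with a logarithmic connection is minus the sum of the traces of the residues. Therefore
\[
0\leq\deg\cW=2ar_a-s\leq2ar_a.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The vacuum tuple satisfies the nonvanishing assumption by Lemma~\ref{lm:occurs}(1) and Proposition~\ref{prop:semi}.

Let $\mathcal X=\Mb_{g,n}$ in case (1), and $\mathcal X=\M_{g,n}$ in case (2). If $\VV$ is coherent on $\mathcal X$, then so is $\cV$, and by Proposition~\ref{prop:semi} the fibers of $\VV$ over $\mathcal X$ have constant finite dimension. It is therefore enough to rule out the latter property.

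Suppose that it holds. By Proposition~\ref{prop:constant}, $\cV$ is a vector bundle on $\mathcal X$. Using Theorem~\ref{thm:koecher} in case (2), we find that $\cV$ is a vector bundle on $\Mb_{g,n}$. Lemma~\ref{lm:occurs}(2) and Theorem~\ref{thm:degree} now give $a_\la\geq0$ for all $\la\in\Prk$. This contradicts Lemma~\ref{lm:negative}.
\end{proof}

\section{Vector bundles over open loci and type $A$}\label{sec:typeA}

\subsection{A criterion for local freeness}

The following criterion holds for every $\g$. It extends the coherence argument given in genus one in~\cite[Section 5.2]{AL2}. Let $G$ be the simply connected group of $\g$. Recall that a vector in a $G$-module is \emph{unstable} if the closure of its orbit contains zero.

\begin{proposition}\label{prop:criterion}
Let $(C,P_\bullet)\in\Mb_{g,n}$. Assume that every $\phi\in\g\ot H^0(C,\omega_C)$ with values in $X_V$ is unstable. Then $\VV$ is a vector bundle in a neighborhood of $(C,P_\bullet)$.
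\end{proposition}
\begin{proof}
We work on a chart $U=\Spec R$, at a point $x$ whose curve is $C$. Let $f$ be a homogeneous element of degree $d$ in the kernel of $\Sym\g\to V/C_2(V)$. Then $I_k$ contains a vector $v$ of weight $d$ which agrees, modulo $F_{d-1}V^k(\g)$, with the vector obtained from $f$ by substituting $X(-1)$ for $X$. The field $Y(v,t)$ vanishes on each factor of $N$. At the $i$-th point, the operator of degree $d$ that it induces on $\gr N$ is obtained from $f$ by substituting $\sum_{j\geq0}X(-j-1)^{(i)}t^j$ for $X$. So the coefficients of this series annihilate $\gr N$.

By Serre duality, $\Sym_R(\g\ot H^1(\CCC,\cO))$ is the ring of functions on the bundle of $\g$-valued differentials $\phi$. The coefficients above map to the Taylor coefficients of $f(\phi/dt_i)$ at $P_i$. Let $\mathcal B$ be the quotient of this ring by all these Taylor coefficients. It is a graded $R$-algebra with an action of $G$. The proof of Lemma~\ref{lm:pbw}, together with the relations given by constant currents, shows that $\gr\cH$ is a quotient of
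\[
(\mathcal B\ot M^\bullet(0))/\g(\mathcal B\ot M^\bullet(0))\cong(\mathcal B\ot M^\bullet(0))^G.
\]
This is a finite module over the finitely generated graded $R$-algebra $\mathcal B^G$.

Every component of $C$ contains a marked point. So the points of $\Spec\mathcal B$ over $x$ are the differentials with values in $X_V$. These are unstable, and hence $\operatorname{Proj}\mathcal B^G$ has empty fiber over $x$. By properness it is empty over a neighborhood of $x$, and there $\mathcal B^G$ is finite over $R$. Thus $\gr\cH$ and $\cH$ are coherent near $x$. By Proposition~\ref{prop:semi}, the fibers of $\cH$ there all have dimension $r$. So $\cH$ is locally free near $x$, and it equals $\VV_U$ there because the kernel of~\eqref{eq:HtoV} is torsion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

If $\sum\mu_i$ is not in the root lattice, then $N$ has no vectors of weight zero, so the coinvariants vanish. Assume from now on that $\sum\mu_i$ is in the root lattice.

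(1) Let $\ell=p-h^\vee$. The highest weights of the simple ordinary modules are the dominant weights of level $\ell$. If $\ell=0$, then all $M^i$ equal $V$, and Lemma~\ref{lm:occurs}(1) applies. Suppose that $\ell>0$, and set $\mathbf e(\xi)=\exp(2\pi i\xi/\ell)\in SU(m)$ for an integral weight $\xi$. We use two known results.
\begin{itemize}
\item In genus zero, the bundle attached to simple ordinary $L_k(\fsl_m)$-modules has the same rank as the bundle with the same weights at the integrable level $\ell$. This is~\cite[Corollary 6.9]{AL1}, which rests on~\cite{Cre}.
\item For dominant weights $\nu_j$ of level $\ell$ whose sum is in the root lattice, the latter rank is nonzero if and only if some conjugates of the $\mathbf e(\nu_j)$ in $SU(m)$ have product $1$; see~\cite{Bel} and~\cite[Proposition 6.4]{BGM}.
\end{itemize}
Let $w$ be the cyclic permutation $(1\,2\,\cdots\,m)$. Then $w-1$ maps the weight lattice onto the root lattice, so $\sum\mu_i=w\xi-\xi$ for some integral weight $\xi$. Hence
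\[
\mathbf e(\mu_1)\cdots\mathbf e(\mu_n)\,\mathbf e(\xi)\,\mathbf e(-w\xi)=1.
\]
The element $\mathbf e(\xi)$ is conjugate to $\mathbf e(\nu)$ for a dominant weight $\nu$ of level $\ell$. Then $\mathbf e(-w\xi)$ is conjugate to $\mathbf e(\nu^*)$, where $L(\nu^*)=L(\nu)^*$. So $H(\PP^1,M^\bullet\ot\hat L_k(\nu)\ot\hat L_k(\nu^*))\neq0$. By Lemmas~\ref{lm:gluing} and~\ref{lm:propagation} and the surjection $U(\g)\to L(\nu)\ot L(\nu)^*$, this space is a quotient of $H(Z,M^\bullet)$, where $Z$ is the irreducible nodal curve of genus one.

(2) If $m=2$ or $q=2$, then $x^2=0$ for all $x\in X_V$, by Theorem~\ref{thm:inputs}(3). Let $\{\eta_a\}$ be a basis of $H^0(C,\omega_C)$, and suppose that $\phi=\sum\phi_a\ot\eta_a$ has values in $X_V$. Then the matrix entries of $\sum\phi_a\phi_b\ot\eta_a\eta_b$ lie in the kernel of
\begin{equation}\label{eq:mult}
\Sym^2H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C^{\ot2}).
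\end{equation}
If these entries are zero, then $\phi_a\phi_b+\phi_b\phi_a=0$ for all $a,b$. In that case the $\phi_a$ generate a nilpotent associative algebra, so they are simultaneously strictly triangular, and $\phi$ is unstable. Thus Proposition~\ref{prop:criterion} applies whenever~\eqref{eq:mult} is injective.

Let $C$ have genus two and no node separating two subcurves of genus one. Its stable model without marked points is either irreducible or a union of two lines meeting in three points. In both cases $\eta_1/\eta_2$ is nonconstant on some component, so~\eqref{eq:mult} is injective.

(3) The map~\eqref{eq:mult} is injective for a smooth plane quartic. This gives the first assertion and shows that $r<\infty$. Suppose that the fiber at some smooth hyperelliptic curve has dimension $r$. By Proposition~\ref{prop:constant}(1), $\cV$ then has a finitely generated stalk at the generic point of the hyperelliptic divisor, which is irreducible. By Lemma~\ref{lm:hull}, $\cV$ is coherent on $\M_{3,n}$. Its fibers then have constant finite dimension, contrary to (1) and Theorem~\ref{thm:A}. By Proposition~\ref{prop:semi}, the dimension at every smooth hyperelliptic curve is therefore less than $r$.

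(4) For $\fsl_2$, the matrix $\sum\phi_a\phi_b\ot\eta_a\eta_b$ is scalar, and its diagonal entry is the quadric $\frac12\sum(\phi_a,\phi_b)\eta_a\eta_b$. This quadric has rank at most three. On a smooth curve, a nonzero such quadric in the kernel of~\eqref{eq:mult} has rank exactly three. In a suitable basis it gives a relation $\eta_1\eta_3=\eta_2^2$. The function $\eta_1/\eta_2$ then defines a base point free pencil $A$ with $H^0(C,\omega_C\ot A^{-2})\neq0$, and the Petri map of $A$ is not injective. So on a Petri general curve the quadric is zero, and we conclude as in (2). Such curves form a dense open set by~\cite{Gie}.\qed

\section{Discussion}\label{sec:discussion}

Corollary~\ref{cor:B} leaves no open cases. Two finer questions are not settled here.

\subsection{Smooth curves of genus two}
The Koecher principle needs a component of genus at least two on which to move a node. Theorem~\ref{thm:C}(2) shows that its conclusion is false for $g=2$. We do not know whether $\VV_{2,n}$ is a vector bundle on $\M_{2,n}$ for all $\g$ and $k$. Proposition~\ref{prop:criterion} cannot decide this, since already $\fsl_3$ contains pencils of nilpotent matrices that are not unstable.

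\subsection{The nonvanishing assumption}
For a fixed tuple $M^\bullet$, let $g_0$ be the least genus in which some fiber is nonzero. If $g_0\leq1$, then Theorem~\ref{thm:A} covers all $g\geq2$. This is the case for vacuum insertions, for every tuple giving a nonzero bundle in~\cite{AL1} or~\cite{AL2}, and for every tuple with a nonzero sheaf in type $A$. Should a tuple with $2\leq g_0<\infty$ exist in another type, Theorem~\ref{thm:A} would cover all $g>g_0$ but not $g=g_0$.

\end{document}
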